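\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cW}{{\cal W}}
\begin{document}

\title{\bf Exact ground states of the force-monopole model of step
bunching on Si(113)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attraction between steps on Si(113) has been traced to the
cancellation of force monopoles when (114) nanofacets merge. We
determine which surfaces this mechanism selects at zero temperature
and finite miscut, with integer bunch heights and no assumed pattern.
For every height $n$ we obtain an explicit range of parameters in
which the uniform array is the unique ground state, and we prove that
two uniform arrays never coexist. When the bunches are large, the
passage from $n$ to $n+1$ follows a devil's staircase. Each rational
mixture of the two heights becomes an exact ground state, and the
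limiting widths of all the plateaus are given by one integral.
\end{abstract}
\maketitle

On vicinal Si(113), steps collect into bunches separated by flat
terraces \cite{song,sudoh}. The number of steps in a bunch sets both
the depth and the period of the resulting grooves, so a theory of
step interactions should be able to predict it.

Ciobanu {\em et al.} \cite{ciobanu} explained the short-range
attraction behind this bunching. A step is a (114) nanofacet with
opposite force monopoles at its edges, and the inner monopoles cancel
when steps join. They supported this picture with atomistic energies
for uniform arrays of heights $n=1,2,3$. The elastic theory of uniform
arrays goes back to Marchenko and to Alerhand {\em et al.}
\cite{marchenko,leroy}. Shenoy, Zhang and Saam \cite{szs} kept the
heights integer and found first-order transitions $n\to n+1$ at
vanishing miscut. They argued that interactions between thermally
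fluctuating bunches make the transitions continuous. For domains of
continuously variable width, Giuliani, Lebowitz and Lieb \cite{gll}
proved that a uniform array is optimal at any coverage, for any
integrable, completely monotone repulsion. They noted that this is not
expected in discrete models. On a lattice, the ground states are known
for convex repulsion \cite{hubbard,bak} and for a nonconvex case in
which particles pair up \cite{jm}. Staircases of small clusters have
also been computed for Rydberg chains \cite{lan}, and Pehlke and
Tersoff \cite{pehlke} found a staircase-like sequence of mixed single
and double steps on Si(001). To our knowledge, the ground state of
integer-height bunches at finite miscut has not been established.

In this letter, we minimize the monopole energy over all sequences of
bunch heights and terrace widths. The main tool is a tangent-plane
inequality that holds however far the competing surface is from the
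reference one. It shows directly when a uniform array is optimal. We
then find that relaxing the terraces leaves a completely monotone
interaction between the bunch heights, which orders them into
infinitely many mixed phases as the bunches grow. All results are
analytic.

We consider periodic surfaces of arbitrary period. Bunch $i$ has
$n_i\in\{1,2,\dots\}$ steps and projected width $n_i\Delta$, and the
next terrace has width $t_i\Delta$ with $t_i>0$ real. Brackets denote
averages over $i$, and $\nu=\av{n_i}$. The miscut $\theta$ fixes the
(114) coverage
\[
f=\nu/(\nu+\av{t_i})=(\Delta/h)\tan\theta ,
\]
where $\Delta=16.21$~\AA\ and $h=1.64$~\AA\ \cite{ciobanu}. Two edges
a distance $r$ apart interact with energy $\pm G\ln(r/\Delta)$ per
unit length, with the plus sign for like monopoles \cite{marchenko}.
The two edge cores of a bunch cost $\varepsilon$. We take $\Delta$ and
$G$ as units and omit the facet energies, which are fixed by $f$. The
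energy per bunch is then
\begin{gather}
E=\varepsilon-\av{\ln n_i}+\sum_{m\ge1}\av{\ln(1+R_{im})},
\label{E}\\
R_{im}=n_in_{i+m}/(d^-_{im}d^+_{im}),\nonumber
\end{gather}
where $d^-_{im}$ and $d^+_{im}$ are the distances between the inner
edges and between the outer edges of bunches $i$ and $i+m$. The term
$\ln(1+R_{im})$ is also the integral of $1/r^2$ over these two
bunches. A ground state minimizes the energy per step, $e=E/\nu$, at
fixed $f$.

For a cell of length $L$ with edges $y_1<\dots<y_{2N}$, the product
formula for the sine gives
\begin{equation}
E=\varepsilon+\frac1N\sum_{j<k}(-1)^{k-j}
\ln\Big[\frac L\pi\sin\frac{\pi(y_k-y_j)}L\Big].\label{edges}
\end{equation}
This is invariant under cyclic relabeling of the edges. Hence
Eq.~(\ref{E}) also holds with bunches and terraces interchanged.

A uniform array has $E=\varepsilon-\ln n+I$, where
$I=\ln(\pi f/\sin\pi f)$. If $n$ were continuous, its optimum would be
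\cite{marchenko}
\begin{equation}
n_*=\exp(1+\varepsilon)\,\frac{\pi f}{\sin\pi f}.\label{nstar}
\end{equation}
For a general surface, write $n_i=\nu(1+\xi_i)$,
$t_i=\av{t_i}(1+\zeta_i)$ and $x_i=(\xi_i,\zeta_i)$. With
$D(z)=z-1-\ln z\ge0$,
\begin{gather}
e=e_\nu+X/\nu,\qquad e_\nu=-1/n_*+D(\nu/n_*)/\nu,\label{e}\\
X(x)=-\av{\ln(1+\xi_i)}+\sum_{m\ge1}\av{\ln(1+R_{im})}-I,\nonumber\\
R_{im}=\frac{f^2}{m^2-f^2}\,
\frac{(1+\xi_i)(1+\xi_{i+m})}{(1+\alpha^-_{im})(1+\alpha^+_{im})}.
\label{R}
\end{gather}
Here $\alpha^\pm_{im}$ is the relative change of $d^\pm_{im}$. It is
the mean of the $\xi$'s and $\zeta$'s spanned by that distance, with
weights $f/(m\pm f)$ and $(1-f)/(m\pm f)$. At fixed $f$, $X$ depends
only on $x$. We normalize its gradient by
$dX=\av{\nabla X\cdot dx}$.

We now derive the tangent-plane inequality. Let $\tilde x$ be any
reference surface, and set $p_{im}=\tilde R_{im}/(1+\tilde R_{im})$.
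Since $\ln(1+R)$ is convex in $\ln R$,
\[
\ln(1+R)\ge\ln(1+\tilde R)+p\ln(R/\tilde R).
\]
After this substitution, the lower bound on $X(x)-X(\tilde x)$ is a
weighted sum of terms $-\ln z=(1-z)+D(z)$, each $z$ being a ratio of
corresponding lengths. The parts $1-z$ are linear in $x-\tilde x$ and
add up to the gradient term. Every distance $d^\pm_{im}$ has the
positive weight $p_{im}$, so we may drop its $D$ term. Keeping only
that of $d^-_{i1}=t_i$, we obtain
\begin{align}
X(x)\ge{}&X(\tilde x)+\av{\nabla X(\tilde x)\cdot(x-\tilde x)}
\nonumber\\
&+\Big\langle(1-\Pi_i)D\Big(\frac{1+\xi_i}{1+\tilde\xi_i}\Big)
+p_{i1}D\Big(\frac{1+\zeta_i}{1+\tilde\zeta_i}\Big)\Big\rangle,
\label{tangent}
\end{align}
with $\Pi_i=\sum_m(p_{im}+p_{i-m,m})$. The same inequality holds with
bunches and terraces interchanged.

For $\tilde x=0$ we have $p_{im}=f^2/m^2$, and the gradient term
vanishes because $\av{x}=0$. Thus
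\begin{equation}
X\ge(1-\pi^2f^2/3)\av{D(1+\xi_i)}+f^2\av{D(1+\zeta_i)},\label{X0}
\end{equation}
and likewise with $\xi\leftrightarrow\zeta$ and $f\to1-f$. It follows
that
\begin{equation}
X\ge\kappa\av{D(n_i/\nu)},\quad
\kappa=\max\Big\{1-\frac{\pi^2f^2}3,(1-f)^2\Big\}.\label{kappa}
\end{equation}
Indeed, the second entry is the larger only for $f>0.46$, where both
coefficients of the interchanged inequality are positive. At every $f$
one of the two inequalities has both coefficients positive, so $X=0$
only for a uniform array.

We begin with the uniform phases.

{\em Result 1. For any $0<f<1$ and any integer $n\ge1$, the uniform
array of height $n$ is the unique ground state, up to translation, if}
\begin{equation}
-\kappa nD(1-1/n)<\ln(n_*/n)<\kappa nD(1+1/n).\label{window}
\end{equation}
For $n=1$ the lower limit is $-\infty$.

To prove this, put $z_i=n_i/n$. Equation~(\ref{e}) gives
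\[
\nu(e-e_n)=X+D(\nu/n)-(\nu/n-1)\ln(n_*/n).
\]
Since $\av{D(n_i/\nu)}+D(\nu/n)=\av{D(z_i)}$ and $\kappa\le1$,
Eq.~(\ref{kappa}) yields
\begin{equation}
\nu(e-e_n)\ge\av{\kappa D(z_i)-(z_i-1)\ln(n_*/n)}.\label{site}
\end{equation}
The ratio $D(z)/(z-1)$ increases with $z$. Hence every term with
$n_i\ne n$ is positive if those with $n_i=n\pm1$ are, which is
condition (\ref{window}). If all $n_i=n$, then $e=e_n$ requires $X=0$.
This completes the proof.

A comparison among uniform arrays alone would give Eq.~(\ref{window})
with $\kappa=1$. Result 1 confirms a fraction $\kappa$ of each such
interval of $\ln n_*$, which is 90\% at $\theta=1^\circ$. Near the
ends of the intervals, that comparison gives the wrong answer.

{\em Result 2. Take two different uniform arrays, of equal or unequal
miscut, and cut one period out of each at the terrace midpoints. The
surface that alternates the two pieces has a strictly lower energy per
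cell than the sum of their energies in the original arrays.}

The proof uses the Neumann decomposition of Ref.~\cite{gll}, here as
an upper bound. Write $1/r^2=\int_0^\infty\tau e^{-\tau r}d\tau$, and
let $\chi$ be the indicator function of the bunches. The kernel
$e^{-\tau|r|}/2\tau$ is the Green function of $-d^2/dr^2+\tau^2$.
Apart from single-bunch terms, which cancel in the comparison, each
$\tau$ therefore contributes
\[
\tau^2\max_\psi\int_{\rm cell}(2\chi\psi-\psi'^2-\tau^2\psi^2),
\]
with $\psi$ periodic. Allowing $\psi$ to jump at the cuts can only
raise the maximum. It leaves two Neumann problems, which by mirror
symmetry are those of the original arrays. For a piece of length
$\ell$ and height $n$, the maximizer has the end value
$\sinh(\tau n/2)/[\tau^2\sinh(\tau\ell/2)]$. Its behavior as
$\tau\to0$ and $\tau\to\infty$ determines $n/\ell$ and $\ell-n$.
Different pieces thus fail to match on an interval of $\tau$, and the
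inequality is strict.

Two uniform arrays therefore never coexist, because interleaving them
lowers the energy. Moreover, at any $f>0$, each crossing
$e_n=e_{n+1}$ lies in an open interval of $n_*$ in which no uniform
array is a ground state.

We next identify the phases that take their place. Let
$\beta=\pi\cot\pi f$ and define
\begin{gather}
\Phi(q)=2(\pi^2+\beta^2-\pi q)(1-\cos fq)\nonumber\\
\hspace{3cm}+\,q^2-2\beta q\sin fq,\label{Phi}\\
\rho(\tau)=f^2\tau^3\,
\frac{[\tau\cosh(f\tau/2)-2\beta\sinh(f\tau/2)]^2}{|\Phi(i\tau)|^2},
\label{rho}\\
c_m=4\int_0^\infty\rho(\tau)\sinh^2(\tau/2)\,e^{-m\tau}d\tau>0,
\nonumber\\
W(\nu)=(\nu-n_*)^2+\sum_{m\ge1}c_m\{m\nu\}(1-\{m\nu\}),\label{W}
\end{gather}
where braces denote the fractional part. We show below that $W$ has a
unique minimizer $\nu_*$. For a reduced fraction $P/Q$, set
\begin{gather}
n_c=\frac PQ+\sum_{m:\,Q\nmid m}mc_m
\Big(\frac12-\Big\{\frac{mP}Q\Big\}\Big),\nonumber\\
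\Omega_Q=\sum_{m:\,Q\mid m}mc_m
=Q\int_0^\infty\rho(\tau)\frac{\sinh^2(\tau/2)}{\sinh^2(Q\tau/2)}
\,d\tau .\label{Omega}
\end{gather}

{\em Result 3. The following hold uniformly for $f$ in any closed
subinterval of $(0,1)$.}

{\em (a) As $n_*\to\infty$,}
\begin{equation}
\inf e=-\frac1{n_*}+\frac{W(\nu_*)}{2n_*^3}+O(n_*^{-4}).\label{inf}
\end{equation}
{\em Any surface within $O(n_*^{-4})$ of the infimum has
$\nu=\nu_*+O(n_*^{-1/2})$. For each fixed $m$, all but a fraction
$O(1/n_*)$ of its runs of $m$ bunches contain $\lfloor m\nu\rfloor$ or
$\lfloor m\nu\rfloor+1$ steps.}

{\em (b) Fix $Q\ge1$ and $\eta>0$. If $n_*$ is large enough and
$|n_*-n_c|\le\Omega_Q/2-\eta$ for some reduced $P/Q$, there is a
unique ground state up to translation. It has $Q$ bunches per period,
with heights exactly}
\begin{equation}
\omega_i=\lfloor(i+1)P/Q\rfloor-\lfloor iP/Q\rfloor.\label{omega}
\end{equation}

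The proof has five stages. Throughout, $C$ and $c$ are positive
constants independent of $n_*$ and of the surface, including its
period.

{\em (1) Relaxation of the terraces.} Let $H$ be the Hessian of $X$ at
$x=0$. Scale the mean period to 1, and displace the left and right
edges of bunch $j$ by $a_j$ and $b_j$. Then $f\xi_j=b_j-a_j$ and
$(1-f)\zeta_j=a_{j+1}-b_j$. By Eq.~(\ref{edges}), each pair of edges
adds $\pm(\delta r/r)^2$ to the second variation, with the plus sign
for unlike edges. A Fourier mode $0<q<2\pi$ thus contributes
\[
(\pi^2+\beta^2-A)(|a|^2+|b|^2)-2\,{\rm Re}(Z\bar ab)
\]
to $\av{x\cdot Hx}$, where
\begin{align*}
A&=\sum_{m\ne0}\frac{1-\cos mq}{m^2}=\frac{q(2\pi-q)}2,\\
Z&=\sum_m\frac{e^{imq}}{(m+f)^2}
=e^{-ifq}(\pi^2+\beta^2-\pi q+i\beta q).
\end{align*}
The determinant of this form is $(\pi^2+\beta^2-A)^2-|Z|^2=A^2$. Its
value at $a=b=1$ is $\Phi(q)$, which therefore has the series
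\begin{gather}
\Phi(q)=2\sum_{m\ge1}(1-\cos mq)\Phi_m,\label{series}\\
\Phi_m=4\int_0^\infty\tau\sinh^2(f\tau/2)\,e^{-m\tau}d\tau>0.\nonumber
\end{gather}
Minimizing over $a$ at fixed $b-a$ leaves $K(q)|\xi|^2$, attained at
$\zeta=\hat T(q)\xi$, with
\begin{gather*}
K=f^2A^2/\Phi,\\
\hat T=-\frac f{1-f}
\Big[1+\frac{(e^{iq}-1)(\pi^2+\beta^2-A-Z)}{\Phi}\Big].
\end{gather*}
Let $J_r$ and $T_r$ be the convolution kernels with symbols $K$ and
$\hat T$. For $\xi$ of zero mean, we have shown that
\begin{equation}
H(\xi,T*\xi)=(J*\xi,0).\label{schur}
\end{equation}
The double zeros of $\Phi$ at $0$ and $2\pi$ cancel in $\hat T$, which
is smooth on $[0,2\pi]$ and has equal end values. Integration by parts
gives $T_r={\rm const}/r^2+O(|r|^{-3})$, and hence
$T_{r+1}-T_r=O(|r|^{-3})$.

{\em (2) Interaction between heights.} With $s=4\sin^2(q/2)$,
Eq.~(\ref{series}) sums to
\[
\Phi=4s\int_0^\infty
\frac{\tau\coth(\tau/2)\sinh^2(f\tau/2)}{s+4\sinh^2(\tau/2)}\,d\tau .
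\]
In the strip $0<{\rm Re}\,q<2\pi$ we have $s\notin(-\infty,0]$. The
integral is then positive or nonreal, so $\Phi\ne0$. On the sides of
the strip, ${\rm Im}\,\Phi(i\tau)=2\pi\tau(\cosh f\tau-1)\ne0$ for
$\tau>0$, and $K(2\pi+i\tau)=\overline{K(i\tau)}$. By
Eq.~(\ref{Phi}), $K$ decays exponentially as ${\rm Im}\,q\to\infty$.
We may therefore move the contour of
$J_r=\int_0^{2\pi}Ke^{iqr}dq/2\pi$, $r\ge0$, onto the two vertical
sides. Direct multiplication gives a perfect square,
\[
{\rm Im}(A^2\overline\Phi)_{q=i\tau}
=-\pi\tau^3\Big[\tau\cosh\frac{f\tau}2
-2\beta\sinh\frac{f\tau}2\Big]^2,
\]
so that $-{\rm Im}\,K(i\tau)/\pi=\rho(\tau)$ and
\begin{equation}
J_r=\int_0^\infty\rho(\tau)e^{-|r|\tau}d\tau
=\sum_{m>|r|}(m-|r|)c_m .\label{J}
\end{equation}
The relaxed interaction is thus completely monotone at every miscut.
Summing over $r$ and expanding Eq.~(\ref{Phi}) at $q=0$, we find
\begin{equation}
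\sum_mm^2c_m=K(0)=\frac{\pi^2f^2}{\pi^2f^2+(1-\beta f)^2}<1.
\label{K0}
\end{equation}

We need two consequences. First, Eq.~(\ref{J}) shows that $K$ is
smallest at $q=\pi$. Since
$\Phi(\pi)\le4\sum m^2\Phi_m=4\pi^2f^2/K(0)$,
\begin{equation}
J_0\ge K(\pi)\ge\pi^2K(0)/16>K(0)/2.\label{dom}
\end{equation}
Second, $\mu^2+\{\mu\}(1-\{\mu\})$ is the piecewise linear
interpolation of $\mu^2$ between integers. Hence
$W(\nu)-[1-K(0)]\nu^2$ is convex, and
\begin{equation}
W(\nu)-W(\nu_*)\ge[1-K(0)](\nu-\nu_*)^2.\label{convex}
\end{equation}
The one-sided derivatives of $W$ at $P/Q$ are
$2(n_c-n_*)\pm\Omega_Q$. Under the hypothesis of (b), it follows that
$\nu_*=P/Q$ and
\begin{equation}
W(\nu)-W(P/Q)\ge2\eta|\nu-P/Q|.\label{cusp}
\end{equation}

{\em (3) Reduction to bounded height variations.} Define the scaled
energy $\cW=2n_*^3(e+1/n_*)$, and let $n=\lfloor n_*\rfloor$. The
uniform array of height $n$ has $\cW\le2$ for large $n_*$, so we need
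only consider surfaces with $\cW\le3$. For these, Eq.~(\ref{e}) gives
$|\nu-n_*|\le2$ and $X\le2/n_*^2$. Now $D(1+\xi)\ge D(1+|\xi|)$, so
Eq.~(\ref{kappa}) and Jensen's inequality give
$D(1+\av{|\xi|})\le X/\kappa$. Thus $\av{|n_i-n|}\le C_1$ for a
constant $C_1$.

By Eq.~(\ref{dom}), we can fix an integer $M$ with
$[2J_0-K(0)]M\ge2C_1+2$. Let $\sigma_i$ be the point of $[n-M,n+M]$
nearest to $n_i$. Put $o_i=n_i-\sigma_i$ and
$\bar\sigma=\av{\sigma_i}$, so that $|\bar\sigma-n|\le C_1$. Define a
trial surface of coverage $f$ and heights $\sigma_i$ by
\[
\tilde\xi=(\sigma-\bar\sigma)/\bar\sigma,\qquad
\tilde\zeta=(T+T')*\tilde\xi,
\]
and call its scaled energy $\cW[\sigma]$. For part (a) we take $T'=0$.
For part (b), $T'$ will be a kernel of size $O(1/n_*)$ supported on
$Q$ sites.

For $\sup|x|\le1/4$, even if $x$ is complex, the derivatives of
$\ln(1+R_{im})$ with respect to the four variables in Eq.~(\ref{R})
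are $O(m^{-2})$. The weights in $\alpha^\pm_{im}$ are $O(1/m)$. Summing
over the spans that contain both $i$ and $j$ bounds the Hessian:
\begin{equation}
|H_{ij}|\le\frac C{1+(i-j)^2},\quad
|H_{ij}(x)-H_{ij}|\le\frac{C\sup|x|}{1+(i-j)^2}.\label{hess}
\end{equation}
Together with Eq.~(\ref{schur}), this gives
\begin{gather}
\cW[\sigma]=V[\sigma]+O(1/n_*),\label{trial}\\
V[\sigma]=(\bar\sigma-n_*)^2
+\av{(\sigma-\bar\sigma)\,J*(\sigma-\bar\sigma)},\nonumber\\
\nabla_\xi X(\tilde x)={\rm const}+J*\tilde\xi+O(n_*^{-2}),\nonumber\\
\nabla_\zeta X(\tilde x)={\rm const}+r,\qquad r_i=O(n_*^{-2}).\nonumber
\end{gather}

Apply Eq.~(\ref{tangent}) if $f\le1/2$, and its interchanged version
otherwise. Then $\Pi_i\le\pi^2/12+O(1/n_*)$, so both $D$ terms have
coefficients at least $c$. The constants in the gradient drop out
because $\av{x-\tilde x}=0$. The terrace terms total at least
$-C\av{r^2}$, since $cD(z)+y(z-1)\ge-y^2/c$ for $|y|\le c/2$. For the
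bunches, $\xi_i-\tilde\xi_i=(o_i-\av{o}\sigma_i/\bar\sigma)/\nu$, so
their gradient term is
\[
\av{o\,J*(\sigma-\bar\sigma)}/(\nu\bar\sigma)+O(\av{|o|}/n_*^3).
\]
Wherever $o_i\ne0$ we have $\sigma_i-n=M\,{\rm sgn}\,o_i$. Since
$J_r>0$,
\[
o_i[J*(\sigma-\bar\sigma)]_i
\ge\big([2J_0-K(0)]M-C_1\big)|o_i|,
\]
which is at least $(C_1+2)|o_i|$. Finally, replacing $\nu$ by
$\bar\sigma$ in Eq.~(\ref{e}), with $X=X(\tilde x)$, changes $\cW$ by
at most $[2C_1+2+O(1/n_*)]\av{|o|}$. Collecting these terms, we have
for large $n_*$
\begin{equation}
\cW\ge\cW[\sigma]+\av{|o|}-Cn_*^2\av{r^2}.\label{compare}
\end{equation}
If $r=0$, the inequality is strict unless $\zeta=\tilde\zeta$.

{\em (4) Ordering of the heights.} Here we follow the convexity idea
of Ref.~\cite{hubbard}. Let $S_{im}=\sigma_{i+1}+\dots+\sigma_{i+m}$.
For an integer $k$, put
\[
Y_m(k)=\av{(S_{im}-k)(S_{im}-k-1)}.
\]
This is an upper bound on the fraction of runs whose sum is neither
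$k$ nor $k+1$. Write $Y_m=Y_m(\lfloor m\bar\sigma\rfloor)$. The
variance of $S_{im}$ is $Y_m+\{m\bar\sigma\}(1-\{m\bar\sigma\})$, so
Eq.~(\ref{J}) gives
\begin{equation}
V[\sigma]=W(\bar\sigma)+\sum_mc_mY_m.\label{V}
\end{equation}
All $Y_m$ vanish for the sequences (\ref{omega}). The difference
$Y_m(k)-Y_m$ is a continuous, piecewise linear function of
$m\bar\sigma$ that vanishes on $[k,k+1]$. For fixed $m$ and
$\nu'=n_*+O(1)$, therefore,
\begin{equation}
Y_m(k)\le Y_m+C|\bar\sigma-\nu'|\quad{\rm if}\ k\le m\nu'\le k+1.
\label{Yk}
\end{equation}

Equations (\ref{trial})--(\ref{V}) give
\[
\cW\ge W(\bar\sigma)+\sum_mc_mY_m+\av{|o|}-C/n_*.
\]
Trial surfaces built on (\ref{omega}), with $P/Q\to\nu_*$ and $T'=0$,
attain $W(\nu_*)+O(1/n_*)$. This proves Eq.~(\ref{inf}). The rest of
(a) follows from Eq.~(\ref{convex}) and from Eq.~(\ref{Yk}) with
$\nu'=\nu$.

{\em (5) Exact locking.} For (b), we must show that the errors are
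proportional to the density of defects.

We first choose $T'$. Among $Q$-periodic surfaces with heights
$\omega$, the terrace Hessian is positive because $\Phi>0$. The
implicit function theorem gives terraces
$\zeta^\omega=T*\xi^\omega+O(n_*^{-2})$, of zero mean, for which
$\nabla_\zeta X$ is constant. Now $\omega_i-\lfloor P/Q\rfloor$ is the
indicator that $iP\bmod Q$ lies among $P\bmod Q$ consecutive residues.
Its nonconstant Fourier coefficients are geometric sums, and none
vanishes because $P$ and $Q$ are coprime. The $O(n_*^{-2})$ correction
can thus be written as $T'*\xi^\omega$, with $T'$ as promised. The
trial surface for $\omega$ is then exactly relaxed, and we use its
$\nabla_\zeta X$ as the constant that defines $r$.

Call $i$ a defect if $(\sigma_i,\dots,\sigma_{i+Q})$ does not occur in
$\omega$. Let $\delta$ be the density of defects plus
$|\bar\sigma-P/Q|$. Suppose that, within such a block, both runs of
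length $Q$ have sum $P$, and every run of length $m<Q$ has sum
$\lfloor mP/Q\rfloor$ or $\lfloor mP/Q\rfloor+1$. The partial sums of
$\sigma-P/Q$ then differ pairwise by less than 1. If $\phi$ is the
largest of them, the partial sums of $\sigma$ are
$\lfloor jP/Q+\phi\rfloor$, so the block occurs in $\omega$. Every
defect therefore contains a run that violates these conditions. We
count those runs with Eq.~(\ref{Yk}), taking $\nu'=P/Q$ and, for
$m=Q$, both $k=P-1$ and $k=P$. With Eqs.~(\ref{cusp}) and (\ref{V}),
this yields
\begin{equation}
V[\sigma]-V[\omega]\ge c\,\delta.\label{peierls}
\end{equation}

Let $u=\bar\sigma\tilde x$, which is bounded. For each $i$, let
$u^{(i)}$ be the corresponding sequence for a translate of $\omega$,
chosen to match $\sigma$ on $i,\dots,i+Q$ unless $i$ is a defect. We
claim that $g_{ij}=u_{i+j}-u^{(i)}_{i+j}$ satisfies
\begin{equation}
\av{|g_{ij}|}+\av{|g_{i0}+\dots+g_{ij}|}\le C(1+|j|)\delta
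\label{g}
\end{equation}
for all integers $j$. For each component of $u$, it suffices to check
this for $0\le j\le Q$. Indeed, $u^{(i)}$ is $Q$-periodic with zero
mean, so these cases bound $\av{|u_{i+Q}-u_i|}$ and
$\av{|u_i+\dots+u_{i+Q-1}|}$ by $C\delta$, and we can then advance one
period at a time. For the first component, the cases $0\le j\le Q$
follow from the definition of $\delta$. The second component is the
convolution of the first with $T+T'$. Summation by parts bounds it,
for $0\le j\le Q$, by $C\sum_l(1+|l|)^{-3}(1+|l|)\delta\le C\delta$.
This proves the claim. The same argument applies to
$u'=(0,n_*T'*(\sigma-\bar\sigma))$, whose differences we call
$g'_{ij}$.

To estimate $r_i$, subtract from $\nabla_\zeta X(\tilde x)$ its value
on the matching translate. By Eq.~(\ref{schur}), only $T'$ and the
anharmonic terms contribute. Equation~(\ref{hess}) gives
\[
|r_i|\le\frac C{n_*^2}\sum_j\frac{|g_{ij}|+|g'_{ij}|+\delta}{1+j^2}.
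\]
Since $g$ and $g'$ are bounded, their mean squares are at most
$C(1+|j|)\delta$. Minkowski's inequality then gives
\begin{equation}
\av{r^2}\le C\delta/n_*^4.\label{r}
\end{equation}

To estimate $\cW[\sigma]$, consider $F_\sigma(\lambda)=X(\lambda u)$ on
a fixed complex disk $|\lambda|\le\lambda_0$, small enough that
$\sup|\lambda u|\le1/4$ for all $\sigma$ and for $\omega$. Average the
terms of $X$ that belong to bunches $i,\dots,i+Q-1$. On
$\lambda u^{(i)}$ this average is exactly $F_\omega(\lambda)$. Now
interpolate linearly from $\lambda u^{(i)}$ to $\lambda u$. By
Eq.~(\ref{g}), the changes in $\xi_i$ and $\alpha^\pm_{im}$ are at most
$C\delta$ on average, and they enter with summable weights
$O(m^{-2})$. The remaining variable $\xi_{i+m}$ in Eq.~(\ref{R})
enters with the derivative
\[
\frac{f^2(1+\xi_i)}{m^2(1+\alpha^-_{im})(1+\alpha^+_{im})}+O(m^{-4}).
\]
Its increments in $m$ are $O(m^{-3})$, so summation by parts and
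Eq.~(\ref{g}) bound this contribution by $C\delta$ too. The other
$Q-1$ bunches are treated identically. Hence
$|F_\sigma-F_\omega|\le C\delta$ on the disk, and by Cauchy's estimate
the $k$th Taylor coefficients differ by at most $C\delta/\lambda_0^k$.
The same holds with $u'$ in place of $u$.

The series of $F_\sigma$ starts at $\lambda^2$. By Eq.~(\ref{schur}),
twice that coefficient is
\[
\av{(\sigma-\bar\sigma)\,J*(\sigma-\bar\sigma)}
+n_*^{-2}\av{u'\cdot Hu'}.
\]
We insert the series into
\[
\cW[\sigma]=\frac{2n_*^3}{\bar\sigma}
\big[D(\bar\sigma/n_*)+F_\sigma(1/\bar\sigma)\big].
\]
Apart from the term $(\bar\sigma-n_*)^2$, the explicit dependence on
$\bar\sigma$ has derivative $O(1/n_*)$. Since
$|\bar\sigma-P/Q|\le\delta$, we conclude that
\[
\cW[\sigma]-\cW[\omega]=V[\sigma]-V[\omega]+O(\delta/n_*).
\]
Combining this with Eqs.~(\ref{compare}), (\ref{peierls}) and
(\ref{r}),
\[
\cW-\cW[\omega]\ge\av{|o|}+(c-C/n_*)\delta .
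\]
For large $n_*$, a surface with $\cW\le\cW[\omega]$ must have $o=0$
and $\delta=0$. Its heights are then a translate of $\omega$, so $r=0$
and $\zeta=\tilde\zeta$. This completes the proof of Result 3.

The limiting mean height $\nu_*$ is thus a devil's staircase as a
function of $n_*$, with a plateau of width $\Omega_Q$ at every
fraction $P/Q$. Through Eq.~(\ref{nstar}), it is traversed by changing
the miscut. In a unit interval there are $m$ fractions whose
denominator divides $m$. The plateaus therefore fill a share
$\sum m^2c_m=K(0)$ of the $n_*$ axis, given in closed form by
Eq.~(\ref{K0}). At $f=1/2$ this share is $\pi^2/(\pi^2+4)\approx0.71$.
On the remainder, $\nu_*$ is irrational.

We finally turn to the parameters of Si(113), restoring the unit $G$.
Ref.~\cite{ciobanu} fits the ledge energy with a formation energy
$\Lambda_n$, a dipolar strength $G_n$ and a contact attraction $U_n$.
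Our $\varepsilon$ is the quantity so named there. Expanding
$I=\pi^2f^2/6+\dots$ gives $G_n=n^2G$ and
\begin{align*}
\Lambda_n&=n(\Lambda_1-\varepsilon)+\varepsilon-G\ln n,\\
U_n&=\varepsilon+G(\pi^2/6-\ln n).
\end{align*}
Two distant steps gain $\varepsilon+G\ln2\approx U_1-0.95G$ by
merging. A positive $U_1$ is therefore not enough to bind them, as is
also true for point dipoles \cite{szs}. Table~\ref{tab} applies
Result 1 to the six published parameter sets. All have $U_1>0$, yet
for two of them the ground state at $\theta=1^\circ$ consists of
single steps.

\begin{table}
\begin{tabular}{l l r r c}
\hline\hline
Method & Structure & $\varepsilon/G$ & $n_*$ & \ Height\\
\hline
TB-T3 & (3$\times$1)in & 1.383 & 11.38 & 11\\
 & (3$\times$1)out & 2.423 & 32.23 & 32\\
 & (3$\times$2)c, in & 5.201 & $\approx520$ & --\\
\hline
T2 & (3$\times$1) & $-0.808$ & 1.27 & 1\\
 & (3$\times$2)a & $-1.584$ & 0.59 & 1\\
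 & (3$\times$2)c & 0.341 & 4.02 & 4\\
\hline\hline
\end{tabular}
\caption{Ground states of the monopole model at $\theta=1^\circ$
($f=0.1725$, $\kappa=0.902$), for the tight-binding (TB-T3) and
Tersoff (T2) parameters of Ref.~\cite{ciobanu}. The last column is the
uniform height certified by Eq.~(\ref{window}). In the third row the
inputs are not precise enough to fix an integer.}\label{tab}
\end{table}

These heights are predictions of the model, and they depend
exponentially on $\varepsilon/G$. For the T2 (3$\times$2)c structure,
the model gives $\Lambda_2=142.0$ and $\Lambda_3=211.9$~meV/\AA,
against atomistic values of 143.48 and 213.62~meV/\AA\ \cite{ciobanu}.
The differences are about $G/3$, enough to shift the selected height.
Corrections $Gw_n$ to the formation energies can be included exactly
by adding $\av{w_{n_i}-z_iw_n}$ to the right side of
Eq.~(\ref{site}).

In conclusion, monopole cancellation with integer step heights selects
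uniform grooves in the explicit ranges (\ref{window}). At nonzero
miscut it never allows a direct transition between two of them. For
large bunches, the phases in between form a devil's staircase whose
plateaus are exact ground states. Our treatment assumes straight steps
at zero temperature and continuous terrace widths \cite{lattice}. We
have not estimated how large $n_*$ must be in Result 3(b), and outside
the plateaus the description is asymptotic. For small $n$ we have
shown that mixed surfaces win near each crossing, but their order
remains to be determined.

\begin{thebibliography}{30}
\bibitem{lattice} Restricting the terraces to multiples of the (113)
period, 12.73~\AA, only removes competitors. Result 1 therefore
survives this restriction whenever $n\Delta(1-f)/f$ is such a
multiple. We make no corresponding claim for Results 2 and 3.
\end{thebibliography}

\end{document}
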